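# Fourier duality of isomonodromic tau functions and a closed formula for p–q duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luu, and Luu and Schwarz, showed that the p–q duality of two-dimensional gravity is a local Fourier duality of formal connections. We lift this duality to tau functions and extend it to rational connections with arbitrary poles, slopes, ramification and multiplicities. The Jimbo–Miwa–Ueno forms of such a connection and of its Fourier transform differ by the differential of an explicit function of the formal data. In particular, a single residue formula gives the ratio of the KP tau functions of the $(p,q)$ and $(q,p)$ models, for all $p,q$ and all solutions of the string equation.

## 1. Introduction

### Known results

Luu [L1] proved that the Kac–Schwarz connections of the $(p,q)$ and $(q,p)$ models are related by the local Fourier transform $\mathcal F^{(\infty,\infty)}$, for coprime $p,q$ with $p$ odd. Luu and Schwarz [LS] removed the parity condition, treated all normalized quantum curves of coprime bidegree, and derived the relation between the two sets of KP times. They also noted that the duality of connections holds for matrix operators. These theorems rest on the local Fourier transform [BE, GL, Ar] and its explicit formulas [Fa, Sa, GS]. They compare formal isomorphism classes, which record the times but not the solution or its tau function.

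For tau functions, Fukuma, Kawai and Nakayama [FKN] established p–q duality at the level of Green's functions and gave explicit correction terms for small $p,q$ (see [L1, §2.1]). Kharchev and Marshakov [KM] expressed the duality as an integral transform. It is identified with the $x$–$y$ swap of topological recursion in [ABDKS].

For general rational connections, the Fourier duality of isomonodromy equations goes back to Harnad [Ha]. Boalch [Bo] extended it to an unramified pole of order at most three at infinity together with simple finite poles. Woodhouse [Wo] and Yamakawa [Ya] treated unramified irregular finite poles. Alameddine and Marchal [AM] compared the Jimbo–Miwa–Ueno (JMU) forms for one dual pair, of ranks three and two.

### What is new

Theorem 2 compares the JMU forms of a connection and its Fourier transform, with no restriction on rank, number of poles, slopes, ramification or multiplicities. The difference is computed in closed form. To my knowledge, no general comparison of this kind was known.

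For the models of [L1, LS] the result reads
$$
\log\frac{\tau^{(p,q)}(t)}{\tau^{(q,p)}(\hat t)}
=\frac1{2p}\sum_{j=1}^{p+q}j(j-p)\,t_j\,[z^{-j}]\sum_{i=1}^{p+q}\hat t_i\,w(z)^i
-\frac{pq-1}{24q}\log t_{p+q}+\mathrm{const},
\tag{1}
$$
where $w(z)^q=\frac1p\sum_j jt_jz^{j-p}$ and $[z^{-j}]$ extracts a coefficient. No parity or coprimality condition is needed (Corollary 3). The theorem also applies to the isomonodromic families of [JMU], whose Fourier transforms are in general ramified (Corollary 4).

### Method and credits

The proof expresses both forms through a common spectral curve and compares them one branch at a time. It develops four earlier ideas:

- the duality of spectral curves [AHH, BEH, L2], and linear presentations of modules over the Weyl algebra [Bo];
- spectral formulas for isomonodromic Hamiltonians [BM, BHH];
- fractional powers of operators in the local Fourier transform [GS];
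- quadratic residue formulas for quasiclassical tau functions [Kr].

## 2. Definitions and results

Let $k$ be an algebraically closed field of characteristic zero and $\delta$ a derivation of $k$. For a family of connections, $k$ is the algebraic closure of the field of meromorphic functions of the parameters, and $\delta$ is a vector field. We apply $\delta$ to series coefficient by coefficient.

The Weyl algebra is generated by $x,y$ with $[y,x]=1$. The Fourier transform of a module is the same space with the generators
$$\hat x=y,\qquad \hat y=-x .$$
The convention in [L1] differs by $(x,y)\mapsto(-x,-y)$.

### 2.1 Branches

For a Puiseux series $f$ in $z^{-1}$, let $\langle f\,dz/z\rangle$ be the constant term of $f$. This normalized residue vanishes on exact forms. It is unchanged if $z$ is replaced by a coordinate $\kappa z+(\text{lower terms})$.

Let $p,q$ be nonzero integers, of either sign, with $n=p+q>0$. Let
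$$\Lambda(z)=\sum_{j=1}^n t_jz^j,\qquad t_n\neq0,$$
and fix $\kappa$ with $\kappa^q=nt_n/p$. A *branch with data* $(\Lambda,\theta)$, where $\theta\in k$, is a pair $(\xi,\eta)$ with
$$\xi=z^p,\qquad \eta\,d\xi=d\Lambda+\theta\,\frac{dz}z+d\sigma .\tag{2}$$
Here $\sigma$ is any Puiseux series containing only negative powers of $z$.

Put $w=\eta^{1/q}=\kappa z+\cdots$. Since $\eta\,d\xi+\xi\,d\eta$ is exact,
$$-\xi\,d\eta=d\hat\Lambda(w)+\theta\,\frac{dw}w+d\hat\sigma(w),\tag{3}$$
where $\hat\Lambda$ has only positive and $\hat\sigma$ only negative powers of $w$.

The terms $\theta$ and $\sigma$ change $z$, as a function of $w$, by a factor $1+O(w^{-n})$. So they change $\xi\eta$ by $O(1)$ and do not affect $\hat\Lambda$. Thus
$$\hat\Lambda(w)=\sum_{j=1}^n\hat t_jw^j,\qquad n\hat t_n=-q\kappa^{-p},$$
depends only on $\Lambda$ and $\kappa$. It is the *Legendre transform* of $\Lambda$. Define
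$$
\varphi(\Lambda,\theta)=[z^0]\;\hat\Lambda(w)\Big(\sum_{j=1}^n\frac{j(j-p)}{2p}\,t_jz^j-\theta\Big),
\qquad w=\Big(\frac{z\Lambda'(z)+\theta}{pz^p}\Big)^{1/q}.
\tag{4}
$$
This is a polynomial over $\mathbb Q$ in $t_1,\dots,t_{n-1},\theta,\kappa^{\pm1}$.

### 2.2 Ends

An *end* of multiplicity $r$ is the space $V=k((z^{-1}))^r$, with the lattice $L=z^{-1}k[[z^{-1}]]^r$ and one of the following actions of the Weyl algebra. In each case $\Theta(z)$ is an $r\times r$ matrix over $k[[z^{-1}]]$.

A **wild end** of type $(p,q)$ has
$$x=x_0+z^p,\qquad y=y_0+\frac1{pz^p}\Big(z\partial_z-\frac{p-1}2+z\Lambda'(z)+\Theta(z)\Big).\tag{5}$$
Here $p,q,\Lambda$ are as in §2.1, with $x_0=0$ if $p>0$ and $y_0=0$ if $q>0$. We require $\Lambda$ to be *reduced*: $p$ and the indices $j$ with $t_j\ne0$ have no common factor. The $r$ eigenvalues of $\Theta(\infty)$ are the *exponents* of the end.

A **tame end** has one of two forms:

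- type $(p,q)=(1,-1)$: $\;x=z$ and $y=y_0+\partial_z+\Theta(z)/z$;
- type $(p,q)=(-1,1)$: $\;y=z$ and $x=x_0-\partial_z-\Theta(z)/z$.

An end *lies over* $\infty$ if $p>0$, and over $x_0$ if $p<0$. The Kac–Schwarz operators of [KS, L1] are the case $p,q>0$, $r=1$, $\Theta=0$ of (5).

### 2.3 Kac–Schwarz points

Take finitely many ends $(V_a,L_a)$, and put $V=\bigoplus V_a$ and $L=\bigoplus L_a$. A *Kac–Schwarz point* is a subspace $W\subset V$ such that
$$xW\subset W,\qquad yW\subset W,\qquad V=W\oplus L .$$
So $W$ is a point of the big cell of a multicomponent Sato Grassmannian. Put $U=W\cap(L+xL)$.

For $c\in\mathbb P^1(k)$, let $\mathcal O_c$ be the completed local ring of the $x$-line and $\mathcal K_c$ its fraction field.

**Proposition 1.** *We have $k(x)\otimes_{k[x]}W=k(x)\otimes_kU$. Hence $y$ acts as $\partial_x+A(x)$, for a rational matrix $A(x)\in\operatorname{End}(U)\otimes k(x)$. The lattices $E_c=\mathcal O_c\otimes U$ decompose as follows, compatibly with $y$:*
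$$E_\infty=\bigoplus_{a\text{ over }\infty}xL_a,\qquad
E_c=E_c'\oplus\bigoplus_{a\text{ wild over }c}L_a\quad(c\ne\infty).\tag{6}$$
*The summand $E'_c$ is logarithmic, that is, stable under $(x-c)y$.*

*Conversely, suppose a rational system $\partial_x+A(x)$ has decompositions (6) at infinity and at its finite poles, and the residues on the summands $E'_c$ have no integer eigenvalue. Then it arises from a Kac–Schwarz point.*

We call $A$ the *Lax matrix*. By the Levelt–Turrittin theorem, every formal connection has a lattice of the form (6). So all irregular types are allowed.

Let $R_c$ be the $\mathcal K_c$-linear endomorphism of $\mathcal K_c\otimes U$ that acts on the summand of an end in (6) as multiplication by
$$(\delta y_0)\,x+\delta\Lambda(z),$$
and acts as zero on $E_c'$. For tame ends, $\Lambda=0$. The *tau form* is
$$\omega(\delta)=\sum_{c\in\mathbb P^1}\operatorname{Res}_{x=c}\operatorname{tr}\Big(\frac{\delta c}2A^2-R_cA\Big)dx,\qquad \delta\infty:=0.\tag{7}$$
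In §8 we check that it is the JMU form for the systems of [JMU], and that it is the differential of the logarithm of the KP tau function for the $(p,q)$ models.

### 2.4 Results

**Theorem 2.** *Let $W\subset V$ be a Kac–Schwarz point.*

**(a)** *With the generators $\hat x,\hat y$ and the same lattice $L$, it is again a Kac–Schwarz point. Tame ends remain tame. A wild end with data $(p,q,\Lambda,x_0,y_0)$ becomes one with data $(q,p,\hat\Lambda,y_0,-x_0)$, with the same multiplicity and exponents.*

*Write $\hat A$ and $\hat\omega$ for the Lax matrix and tau form of the transformed point.*

**(b)** *The ratio $\det(Y-A(X))/\det(X+\hat A(Y))$ is a rational function of $X$ times a rational function of $Y$.*

**(c)** *If $\delta$ annihilates the exponents of the wild ends, then $\omega(\delta)-\hat\omega(\delta)=\delta\Phi$, where*
$$
\boxed{\;\Phi=\sum_{a\ \mathrm{wild}}\ \sum_{\theta}\Big[\varphi(\Lambda_a,\theta)-\Big(\frac{\theta^2}2+\frac{p_aq_a-1}{24}\Big)\log\kappa_a\Big].\;}
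\tag{8}
$$
*The inner sum runs over the $r_a$ exponents of $a$, and $\delta\log\kappa$ means $\delta\kappa/\kappa$.*

On isomorphism classes, (a) is the known formula for the local Fourier transforms, and it contains the duality of connections in [L1, LS]. We need it with lattices, so we prove it directly. The main new statement is (c). The function $\Phi$ does not depend on $W$, and $\delta$ need not be isomonodromic.

For $p,q\geq1$, a *$(p,q)$ solution* is a holomorphic family $W(t)$ in the big cell of $\mathbb C((z^{-1}))$, for $t$ in a small ball in $\{t\in\mathbb C^{n}:t_n\neq0\}$, whose holomorphic sections are preserved by
$$z^p,\qquad \frac1{pz^p}\Big(z\partial_z-\frac{p-1}2+\sum_j jt_jz^j\Big),\qquad \partial_{t_j}+z^j\quad(1\le j\le n).$$
The first two conditions are the string equation, and the last ones are the KP flows.

**Corollary 3.** *For all $p,q\ge1$, the Fourier transform of a $(p,q)$ solution is a $(q,p)$ solution in the times $\hat t$. Their KP tau functions satisfy (1).*

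**Corollary 4.** *Consider an isomonodromic family in the sense of [JMU], of any rank and with poles of any orders. Assume that no exponent of formal monodromy at a finite pole is an integer. At generic parameters, its Fourier transform satisfies zero-curvature equations and $\hat\omega$ is closed. If $d\log\hat\tau=\hat\omega$, then $\tau_{\mathrm{JMU}}=\mathrm{const}\cdot e^{\Phi}\,\hat\tau$.*

Tau functions are defined up to a factor independent of the times, and we do not fix that factor.

## 3. Two identities for the Legendre transform

Throughout, $\ell=\delta\kappa/\kappa$.

**Lemma 5.** *Take a branch (2) with $\delta\theta=0$. Then $(\delta\hat\Lambda)(w)$ is the part of $\delta\Lambda(z)$ with positive powers of $w$. Moreover,*
$$\langle\delta\Lambda\;\eta\,d\xi\rangle-\langle(\delta\hat\Lambda)(w)\,(-\xi\,d\eta)\rangle=\delta\varphi(\Lambda,\theta)-\tfrac12\theta^2\ell .\tag{9}$$

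*Proof.* Subtract (3) from (2) and integrate:
$$\Lambda+\sigma-\hat\Lambda(w)-\hat\sigma(w)-\theta\log\frac{w}{\kappa z}=\xi\eta-\gamma .$$
Taking constant terms in $z$ gives $\gamma=\theta/p+[z^0]\hat\Lambda(w)$.

Put $H=\delta\Lambda+\delta\sigma$ and $\hat H=(\delta\hat\Lambda+\delta\hat\sigma)(w)$. Apply $\delta$ to the last display at fixed $z$. By (3), the terms containing $\delta w$ on the left add up to $\xi\,\delta\eta$. They cancel the same term on the right, leaving
$$\hat H=H+\delta\gamma+\theta\ell.\tag{10}$$
This proves the first assertion.

Write the left side of (9) as $\rho-\hat\rho$. Put $I=\langle\Lambda\,d\sigma\rangle$ and $\hat I=\langle\hat\Lambda\,d\hat\sigma\rangle$. Then
$$\rho=\langle\delta\Lambda\,d\sigma\rangle,\qquad \delta I=\rho-\langle\delta\sigma\,d\Lambda\rangle,\qquad \langle H\eta\,d\xi\rangle=\rho+\langle\delta\sigma\,d\Lambda\rangle .$$
Hence $\langle H\eta\,d\xi\rangle=2\rho-\delta I$. The same calculation in the coordinate $w$ gives $-\langle\hat H\xi\,d\eta\rangle=2\hat\rho-\delta\hat I$. Subtracting and using (10),
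$$2(\rho-\hat\rho)-\delta(I-\hat I)=\langle H\,d(\xi\eta)\rangle-\theta\,\delta\gamma-\theta^2\ell .$$
Since $dH=\delta\eta\,d\xi$, integration by parts gives $\langle H\,d(\xi\eta)\rangle=-\frac12\delta\langle\xi\eta^2d\xi\rangle$. Therefore
$$\rho-\hat\rho=\delta F-\tfrac12\theta^2\ell,\qquad F=\tfrac12(I-\hat I)-\tfrac14\langle\xi\eta^2d\xi\rangle-\tfrac12\theta\gamma.\tag{11}$$

We claim that $F$ is independent of $\sigma$. Replace $\sigma$ by $s\sigma$, so that $F$ becomes a polynomial in $s$. Apply (11) over the algebraic closure of $k(s)$, with the derivation $d/ds$. This derivation kills $\Lambda,\hat\Lambda,\kappa$ and $\theta$. So $dF/ds=0$, which proves the claim.

We may thus compute $F$ at $\sigma=0$. There
$$I=0,\qquad \hat I=-\langle\hat\Lambda\,\xi\,d\eta\rangle,\qquad \langle\xi\eta^2d\xi\rangle=\frac{\theta^2}p,\qquad \xi\,d\eta=\Big(\sum_j\frac{j(j-p)}pt_jz^j-\theta\Big)\frac{dz}z .$$
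So $F=\varphi(\Lambda,\theta)-3\theta^2/(4p)$, and (9) follows. ∎

Suppose $\Lambda$ is reduced. For $u\ne1$ with $u^p=1$, let $j(u)$ be the largest $j$ with $t_j\ne0$ and $u^j\ne1$. Define
$$\nu(\Lambda)=\frac12\sum_{u^p=1,\ u\neq1}\frac1{(1-u)(1-u^{-1})}\cdot\frac{\delta t_{j(u)}}{j(u)\,t_{j(u)}} .$$
Define $\nu(\hat\Lambda)$ in the same way, with $q$ in place of $p$.

**Lemma 6.** *If $\Lambda$ is reduced, then so is $\hat\Lambda$, and*
$$\nu(\Lambda)-\nu(\hat\Lambda)=\frac{pq-1}{24}\,\ell .$$

*Proof.* Let $d>1$ divide both $p$ and $q$. Write $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_0$ consists of the terms of degree divisible by $d$. Then $\Lambda_0$ has degree $n$, and its Legendre transform lies in $k[w^d]$. As $\Lambda$ is reduced, $\Lambda_1$ is nonzero. Let $t_jz^j$ be its leading term.

By Lemma 5, the $s$-derivative of the Legendre transform of $\Lambda_0+s\Lambda_1$ is $\kappa^{-j}t_jw^j$ plus lower terms. Integrate from $s=0$ to $s=1$. It follows that $j$ is also the largest degree occurring in $\hat\Lambda$ that is not divisible by $d$, and
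$$\hat t_j=\kappa^{-j}t_j.\tag{12}$$
A common factor of $q$ and all degrees occurring in $\hat\Lambda$ would divide $n$, and hence $p$. So (12) shows that $\hat\Lambda$ is reduced.

Now put
$$\varepsilon(u)=\frac{\delta t_{j(u)}}{j(u)\,t_{j(u)}}-\frac{q\ell}n,\qquad
\hat\varepsilon(u)=\frac{\delta\hat t_{\hat j(u)}}{\hat j(u)\,\hat t_{\hat j(u)}}+\frac{p\ell}n,$$
for $u^p=1$ and $u^q=1$ respectively. If $u^n\ne1$, the relevant index is $n$ and these quantities vanish. In both sums, the remaining $u$ are those with $u^p=u^q=1$. For them, (12) with $d$ the order of $u$ gives $\varepsilon(u)=\hat\varepsilon(u)$.

Finally, use the identity $\sum_{u^m=1,\,u\ne1}\big((1-u)(1-u^{-1})\big)^{-1}=(m^2-1)/12$. It gives
$$\nu(\Lambda)-\nu(\hat\Lambda)=\frac{(p^2-1)q+(q^2-1)p}{24n}\,\ell=\frac{pq-1}{24}\,\ell.\qquad∎$$

## 4. Proof of Theorem 2(a)

The conditions on $W$ are symmetric in $x$ and $y$, so it suffices to treat one end. The two tame types are exchanged, after replacing $z$ by $-z$ in one case.

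Take a wild end. Put $\xi=x-x_0$, $\eta=y-y_0$, $L^j=z^jL$ and
$$T=z\partial_z+\Theta(z)-\tfrac{p-1}2 .$$
Let $\mathcal A$ be the algebra of formal sums $\sum_{m\le m_0}z^mP_m(T)$, with $P_m\in k[T]$ and the rule $P(T)z=zP(T+1)$. It acts on $V$.

Write $O(z^m)$ for an element with $m_0\le m$. Such an element maps $L^j$ into $L^{j+m}$. An element with leading term $cz^m$, $c\in k^\times$, is invertible. In $\mathcal A$ we have $\xi=z^p$, $\eta=p^{-1}z^{-p}(z\Lambda'+T)$ and $[\eta,\xi]=1$.

**A root of $\eta$.** Let $f=(z\Lambda'/pz^p)^{1/q}=\kappa z+\cdots\in k((z^{-1}))$. For $m\in\mathbb Z$ put
$$w_m=f^m+\frac{m\kappa^{m-q}}{pq}\,z^{m-n}\Big(T+\frac{m-q}2\Big).$$
Then $w_0=1$ and $w_q=\eta$. Direct multiplication gives $w_mw_{m'}=w_{m+m'}+O(z^{m+m'-n-1})$.

Let $h=|q|$. For any $w\in\mathcal A$ with leading term $\kappa z$, consider
$$S_w(v)=\sum_{i=0}^{h-1}w^i\,v\,w^{h-1-i}.$$
If $v$ has leading term $z^mP(T)$, then $S_w(v)$ has leading term $\kappa^{h-1}z^{m+h-1}\sum_{i=0}^{h-1}P(T+i)$. The map $P\mapsto\sum_iP(T+i)$ is a bijection of $k[T]$. So $S_w$ is injective. For the same reason we can correct $w_1$, one degree at a time, to a solution $w=w_1+O(z^{-n})$ of $w^h=\eta^{\operatorname{sgn}q}$. Then
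$$w^q=\eta,\qquad w^m=w_m+O(z^{m-n-1})\quad(m\in\mathbb Z).\tag{13}$$

Both $v=[\xi,w]$ and $v=-w^{1-q}/q$ satisfy $S_w(v)=[\xi,\eta^{\operatorname{sgn}q}]$. By injectivity,
$$[\xi,w]=-w^{1-q}/q.\tag{14}$$

**The normal form.** Put $\hat T=-q\eta\xi-w\hat\Lambda'(w)$. By (14), $[\hat T,w]=w$.

Equation (3) with $\theta=\sigma=0$ gives $f\hat\Lambda'(f)=-\frac qpz\Lambda'+O(z^{-1})$. Using (13) and $n\hat t_n=-q\kappa^{-p}$, we get
$$w\hat\Lambda'(w)=-\frac qp\,z\Lambda'-\frac np\Big(T+\frac p2\Big)+O(z^{-1}).$$
Also $\eta\xi=(z\Lambda'+T+p)/p$. Hence
$$\hat T=T+\frac{p-q}2+O(z^{-1}).\tag{15}$$

Since $w$ has leading term $\kappa z$, the standard basis of $k^r$ identifies $V$ with $k((w^{-1}))^r$ and $L$ with $w^{-1}k[[w^{-1}]]^r$. By $[\hat T,w]=w$ and (15),
$$\hat T=w\partial_w+\hat\Theta(w)-\tfrac{q-1}2,$$
where $\hat\Theta$ has entries in $k[[w^{-1}]]$ and $\hat\Theta(\infty)=\Theta(\infty)$. Finally,
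$$\hat x=y_0+w^q,\qquad \hat y=-x_0+\frac1{qw^q}\big(\hat T+w\hat\Lambda'(w)\big).$$
This has the form (5), and $\hat\Lambda$ is reduced by Lemma 6. ∎

## 5. The Lax matrix and the spectral curve

Write $p^+=\max(p,0)$. On every end,
$$L^j+xL^j=L^{j+p^+},\qquad L^j+yL^j=L^{j+q^+}.\tag{16}$$
If $p>0$, then $x$ is bijective and $xL^j=L^{j+p}$. If $q>0$, then $y$ is bijective and $yL^j=L^{j+q}$.

For a tuple $j=(j_a)$ of nonnegative integers, put $L^j=\bigoplus L_a^{j_a}$ and $W(j)=W\cap L^j$. Then $L^j=W(j)\oplus L$ and $\dim W(j)=\sum r_aj_a$. In this notation, $U=W(p^+)$.

### Proof of Proposition 1

Let $W_0\subset W$ consist of the vectors whose $a$-component lies in $L_a$ whenever $p_a<0$. It is a $k[x]$-submodule, and it projects isomorphically onto $\bigoplus_{p_a>0}V_a/L_a$. For $i\geq 0$, the space $x^iU$ projects isomorphically onto $\bigoplus_{p_a>0}x^{i+1}L_a/x^iL_a$.

Hence $W_0=k[x]\otimes U$, and the case $i=0$ gives (6) at infinity. The quotient $W/W_0=\bigoplus_{p_a<0}V_a/L_a$ is a torsion $k[x]$-module. This proves the first assertion.

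Let $c$ be finite, and put $\xi=x-c$ and $M=\mathcal O_c\otimes_{k[x]}W$. On an end over $c$, the operator $\xi$ strictly lowers the filtration $L^j$, so $\mathcal O_c$ acts. We get a map $M\to\bigoplus_{a\text{ over }c}V_a$ commuting with $y$. By the description of $W/W_0$ and flatness of $\mathcal O_c$,
$$E_c\subset M\ \text{ is the preimage of }\bigoplus_{a\text{ over }c}L_a.\tag{17}$$

Let $V'$ and $L'$ be the sums of the $V_a$ and $L_a$ over the wild ends above $c$. Let $\pi:\mathcal K_c\otimes U\to V'$ be the induced map.

Given $v\in L'$, choose $m\in W$ with $m\equiv\xi^{-1}v\pmod L$. Then $\xi m\in W_0$ and $\pi(\xi m)\equiv v\pmod{\xi L'}$. By Nakayama's lemma, $\pi(E_c)=L'$.

Put $E_c'=E_c\cap\ker\pi$. The operator $\xi y$ preserves $L_a$ for each tame end over $c$. By (17) it preserves $E_c'$, so $\ker\pi$ is regular singular. All slopes of $V'$ are positive. A formal connection is canonically the direct sum of its regular part and its part of positive slopes [PS, Ch. 3]. So $\pi$ has a $\mathcal K_c$-linear section $\iota$ commuting with $y$.

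It remains to show that $\iota(L')\subset E_c$. On a wild end over $c$, the operator $\xi y$ maps $L^j$ bijectively onto $L^{j+n}$. So for $v\in L'$ and large $i$, the vector $m=\iota((\xi y)^{-i}v)$ lies in $E_c$. Compute $(\xi y)^im$ in $M$. Its wild component is $v$, and its tame components lie in the lattices $L_a$. By (17) it lies in $E_c$, and its image in $\mathcal K_c\otimes U$ is $\iota(v)$. Thus $E_c=E'_c\oplus\iota(L')$.

For the converse, the hypothesis on the residue shows that $y$ maps $\xi^jE_c'$ bijectively onto $\xi^{j-1}E_c'$ for every $j$. So $E_c'[\xi^{-1}]$ is a vector space over $k((y^{-1}))$ with lattice $E'_c$. Since $y\xi$ preserves this lattice, we have a tame end of type $(-1,1)$.

Let $W$ be the space of rational vector functions whose finite poles are among those of $A$. Embed it in $V$ by Laurent expansion. Partial fractions give $V=W\oplus L$, and $U$ is the space of constant vectors. ∎

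### Proof of Theorem 2(b)

Put $m_a=\max(p_a,q_a)$, $\tilde U=W(m)$, $d=\dim\tilde U$ and $P=\dim U$. We need two facts.

First, $\tilde U+x\tilde U=W(m+p^+)$. Indeed, $xL\subset L^m=\tilde U+L$, so (16) gives $L^{m+p^+}=\tilde U+x\tilde U+L$. Now intersect with $W$.

Second, for $u\in\tilde U$ we have $yu\in W(m+p^+)$ if and only if $u\in U$. The "if" part follows from (16). For "only if", there is nothing to check on an end with $m_a=p_a$. On any other end, $m_a=q_a>0$, and $y$ shifts the filtration by exactly $m_a$.

Define
$$N=\{(u_0,u_1,u_2)\in\tilde U^3:\ u_0+xu_1+yu_2=0\},\qquad N_0=N\cap\{u_2=0\}.$$
By the first fact, $\dim N_0=2d-(d+P)=d-P$. By both facts, $u_2$ identifies $N/N_0$ with $U$. So $\dim N=d$, and
$$\mathcal P(X,Y):N\to\tilde U,\qquad (u_0,u_1,u_2)\mapsto u_0+Xu_1+Yu_2$$
is a square matrix in the commuting variables $X,Y$.

Setting $X=x$ gives a surjection
$$\mathrm{ev}:k(X)\otimes_k\tilde U\to k(x)\otimes_{k[x]}W=k(x)\otimes_k U.$$
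It kills $\mathcal P(N_0)$. The map $u_1$ is injective on $N_0$, because $u_0=-xu_1$ there. Looking at top coefficients in $X$ then shows that $\mathcal P$ is injective on $k(X)\otimes N_0$. By dimension, $\mathcal P$ maps this space isomorphically onto $\ker(\mathrm{ev})$, by a map independent of $Y$.

The map induced on the quotients is $Y-A(X)$, since $u_0+xu_1=-yu_2=-A(x)u_2$. Hence
$$\det\mathcal P=\chi(X)\det(Y-A(X)),\qquad \chi\in k(X)^\times .$$
The construction of $\mathcal P$ is symmetric in $x$ and $y$, and $-x$ acts on $k(y)\otimes_{k[y]} W$ as $\partial_y+\hat A(y)$. So also $\det\mathcal P=\hat\chi(Y)\det(X+\hat A(Y))$ with $\hat\chi\in k(Y)^\times$. ∎

## 6. The tau form in terms of eigenvalues

Fix $c\in\mathbb P^1$. Put $\xi=x-c$, or $\xi=x$ if $c=\infty$. For Puiseux series at $c$, the symbols $O(1)$ and $o(1)$ mean nonnegative and positive valuation. The residue $\operatorname{Res}_c(f\,d\xi/\xi)$ is the constant term of $f$ for finite $c$, and minus the constant term for $c=\infty$.

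Let $y_i$ be the eigenvalues of $A$, as Puiseux series at $c$. Let $R_i$ be obtained by applying $\delta$ to the polar part of $\int y_i\,dx$, written in powers of $\xi$. Polar parts contain no logarithmic or constant term.

**Lemma 7.** **(i)** *For each wild end over $c$, each of its $r$ exponents $\theta$, and each of the $|p|$ roots $z$ of $z^p=\xi$, there is one eigenvalue*
$$y_i=y_0+\frac{z\Lambda'(z)+\theta+o(1)}{pz^p}.$$
*The other eigenvalues have the form $\mathrm{const}+\xi^{-1}O(1)$.*

**(ii)** *We have*
$$\operatorname{Res}_c\operatorname{tr}(R_cA)\,dx=\sum_i\operatorname{Res}_cR_iy_i\,dx+\sum_{a\text{ wild over }c}r_a\,\nu(\Lambda_a).$$

*Proof.* **Step 1: a convenient basis.** Use the decomposition (6), treating a tame end over $\infty$ as (5) with $p=1$ and $\Lambda=0$.

In the summand of an end, take the $\mathcal O_c$-basis $z^ie_m$. Here $e_m$ is the standard basis of $k^r$, and $0\le i<p$ if $p>0$, while $p\le i<0$ if $p<0$. Take any basis of $E_c'$. On the summand of an end,
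$$\xi y=\xi\partial_\xi+y_0\xi+\frac1p\big(z\Lambda'(z)+\Theta(z)+J\big),\qquad J=\operatorname{diag}\Big(i-\frac{p-1}2\Big).$$
On $E'_c$, the operator $\xi y$ is $\xi\partial_\xi$ plus a matrix over $\mathcal O_c$.

Our basis differs from a basis of $U$ by an invertible matrix over $\mathcal O_c$. So the endomorphism $\xi A$ equals this block diagonal connection matrix plus an error with entries in the maximal ideal of $\mathcal O_c$.

Choose compatible roots of $\xi$. Rescale $z^ie_m$ by $\xi^{-i/p}$, and rescale the basis of $E'_c$ by $\xi^{-1}$. The weights $i/p$ lie in $[0,1)$ if $c=\infty$. If $c$ is finite, the weights $i/p$ and $1$ lie in $(0,1]$. Any two differ by less than one, so the error remains $o(1)$.

Multiplication by $z$ is now $\xi^{1/p}$ times a cyclic permutation matrix. Diagonalize this permutation by the discrete Fourier transform. Then $z$ has the eigenvalues $\zeta\xi^{1/p}$ with $\zeta^p=1$. Summing a geometric series gives
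$$J_{\zeta\zeta}=0,\qquad J_{\zeta\zeta'}=\frac1{\zeta/\zeta'-1}\quad(\zeta\ne\zeta').\tag{18}$$

In the resulting basis, $\xi A=\Delta+B$ with $B=B^0+o(1)$. The matrix $B^0$ is constant and block diagonal for (6), and it equals $(\Theta(\infty)+J)/p$ on each end. The matrix $\Delta$ is diagonal. Its entries are $0$ on $E_c'$ and
$$\lambda=y_0\xi+\tfrac1p\,z\Lambda'(z)\big|_{z=\zeta\xi^{1/p}}$$
on the ends. Since $\Lambda$ is reduced, different $\zeta$ in one end give different $\lambda$.

From now on, group the basis vectors by the value of $\lambda$. If $\lambda=\sum c_\alpha\xi^\alpha$, then $R_c$ acts on its block by the scalar $R_\lambda=\sum(\delta c_\alpha)\xi^\alpha/\alpha$. For $\lambda\neq\mu$, the difference $\lambda-\mu$ has a pole. If its leading term is $b\,\xi^\alpha$, then
$$Q_{\lambda\mu}:=\frac{R_\lambda-R_\mu}{\lambda-\mu}=\frac{\delta b}{\alpha b}+o(1).\tag{19}$$

**Step 2: block diagonalization.** Let $s$ be an indeterminate. We seek $Z$ with zero diagonal blocks, and a block diagonal $D$, such that
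$$(\Delta+sB)(1+Z)=(1+Z)(\Delta+D).$$
In blocks, this says
$$D_\lambda=sB_{\lambda\lambda}+s(BZ)_{\lambda\lambda},\qquad
(\lambda-\mu)Z_{\lambda\mu}=-sB_{\lambda\mu}-s(BZ)_{\lambda\mu}+Z_{\lambda\mu}D_\mu .$$
Since $(\lambda-\mu)^{-1}=o(1)$, iteration from $Z=0$ converges in the valuation topology. The solution has coefficients in $k[s]$ and satisfies
$$Z_{\lambda\mu}=\frac{-sB^0_{\lambda\mu}+o(1)}{\lambda-\mu},\qquad D_\lambda=sB^0_{\lambda\lambda}+o(1).\tag{20}$$
At $s=1$, the numbers $\xi y_i$ are therefore $\lambda+(\text{an eigenvalue of }B^0_{\lambda\lambda})+o(1)$. By (18), each end that meets the block $\lambda$ contributes $\Theta(\infty)/p$ to $B^0_{\lambda\lambda}$. This proves (i). It also shows that $R_i=R_\lambda$ for these eigenvalues.

**Step 3: the trace.** Put
$$\tilde R=(1+Z)R_c(1+Z)^{-1},\qquad F(s)=\operatorname{tr}\big(\tilde R\,(\Delta+sB)\big).$$
Then $F(0)=\operatorname{tr}(R_c\Delta)$ and $F(1)=\sum_iR_i\,\xi y_i$.

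The derivative $\partial_s\tilde R$ is a commutator with $\tilde R$, and $\tilde R$ commutes with $\Delta+sB$. So $F'(s)=\operatorname{tr}(\tilde RB)$.

We have $\tilde R-R_c=[Z,R_c](1+Z)^{-1}$. By (19) and (20), $[Z,R_c]_{\lambda\mu}=sQ_{\lambda\mu}B^0_{\lambda\mu}+o(1)$. Integrating $F'$ from $0$ to $1$ gives
$$\sum_iR_i\,\xi y_i=\operatorname{tr}(R_c\,\xi A)+\frac12\sum_{\lambda\ne\mu}Q_{\lambda\mu}\operatorname{tr}(B^0_{\lambda\mu}B^0_{\mu\lambda})+o(1).$$

Only pairs $\zeta\ne\zeta'$ within one end contribute to the middle sum. Put $u=\zeta/\zeta'$ and $j=j(u)$. By (18) and (19), the constant term contributed by such a pair is
$$\frac12\cdot\frac{p\,\delta t_j}{j\,t_j}\cdot\frac r{p^2(1-u)(1-u^{-1})}.$$
Each $u$ occurs for $|p|$ pairs, so the end contributes $\operatorname{sgn}(p)\,r\,\nu(\Lambda)$. Multiply by $d\xi/\xi$ and take the residue. This multiplies constant terms by $-\operatorname{sgn}(p)$, and (ii) follows. ∎

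## 7. Proof of Theorem 2(c)

By Lemma 7(ii),
$$\omega(\delta)+\sum_{a\text{ wild}}r_a\nu(\Lambda_a)=\sum_c\sum_i\operatorname{Res}_c\Big(\frac{\delta c}2y_i^2-R_iy_i\Big)dx.\tag{21}$$
By part (a), the same formula holds for the transformed point. Constant eigenvalues contribute zero to the right side.

By part (b), the two spectral curves have the same components, with the same multiplicities, apart from horizontal and vertical lines. Let $C$ be the disjoint union of the smooth projective models of these common components. For $b\in C$, let $m_b$ be the multiplicity of its component, and let $e_b$ be the ramification index of $x$ at $b$. The point $b$ accounts for $m_be_b$ of the eigenvalues at $c=x(b)$.

At $b$, put $x_0=x(b)$ if this is finite and $x_0=0$ otherwise. Define $y_0$ likewise, and put $\xi=x-x_0$ and $\eta=y-y_0$. Let $\Lambda_b$ be the polar part of $\int\eta\,d\xi$, in powers of $\xi$. Let $\hat\Lambda_b$ be the polar part of $-\int\xi\,d\eta$, in powers of $\eta$.

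Then the right side of (21) is $\sum_bm_b\,\omega_b$, where
$$\omega_b=\frac{\delta x_0}2\operatorname{Res}_by^2dx-\delta y_0\operatorname{Res}_bxy\,dx-\operatorname{Res}_b\delta\Lambda_b\,\eta\,d\xi .$$
To see this, consider three cases.

- If $y(b)=\infty$, then $y_0=0$ and $R_i=\delta\Lambda_b$.
- If $x(b)=\infty$ and $y(b)$ is finite, then $R_i=(\delta y_0)x+\delta\Lambda_b$, and $y_0\,\delta\Lambda_b\,dx$ has no residue.
- If both values are finite, all terms vanish.

Substituting $(x,y)\mapsto(y,-x)$ gives the term for the transformed point:
$$\hat\omega_b=\frac{\delta y_0}2\operatorname{Res}_bx^2dy-\delta x_0\operatorname{Res}_bxy\,dy-\operatorname{Res}_b\delta\hat\Lambda_b\,(-\xi\,d\eta).$$
The forms $d(xy^2)$ and $d(x^2y)$ have no residues. So the terms with $\delta x_0$ and $\delta y_0$ cancel in $\omega_b-\hat\omega_b$.

If $\xi\eta$ has no pole at $b$, then $\Lambda_b=\hat\Lambda_b=0$, and $\omega_b=\hat\omega_b$.

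By Lemma 7(i), the eigenvalues for which $\xi\eta$ has a pole are exactly those attached to a wild end $a$ and an exponent $\theta$. Each of them is a branch (2) with data $(\Lambda_a,\theta)$. At the corresponding point, $\operatorname{Res}_b=-(e_b/|p_a|)\langle\,\cdot\,\rangle$. Lemma 5 gives
$$\omega_b-\hat\omega_b=\frac{e_b}{|p_a|}\Big(\delta\varphi(\Lambda_a,\theta)-\frac{\theta^2}2\frac{\delta\kappa_a}{\kappa_a}\Big).$$
So each such eigenvalue contributes $1/|p_a|$ times the bracket to $\sum_b m_b(\omega_b-\hat\omega_b)$. Each pair $(a,\theta)$ has $|p_a|$ eigenvalues. Therefore
$$\omega(\delta)-\hat\omega(\delta)=\sum_{a\text{ wild}}\sum_\theta\Big(\delta\varphi(\Lambda_a,\theta)-\frac{\theta^2}2\frac{\delta\kappa_a}{\kappa_a}\Big)-\sum_{a\text{ wild}}r_a\big(\nu(\Lambda_a)-\nu(\hat\Lambda_a)\big).$$
By Lemma 6, this equals $\delta\Phi$. ∎

## 8. Tau functions

### Proof of Corollary 3

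Let $v_i=z^i+\sum_{m\ge1}a_{im}(t)z^{-m}$, for $i\geq0$, be the normalized basis of $W(t)$. The KP tau function satisfies
$$\partial_{t_j}\log\tau=-\sum_{i+m=j}a_{im}.\tag{22}$$
This is the first-order term of its definition as a determinant [SW, §3].

Let $k$ be the algebraic closure of the field of meromorphic functions of $t$. The $k$-span $W$ of the $v_i$ is a Kac–Schwarz point with a single wild end, for which $r=1$ and $\Theta=0$. The polynomial $\Lambda$ is reduced because $t_1\ne0$ in $k$.

**Step 1: $\omega=d\log\tau$.** Use the basis $1,z,\dots,z^{p-1}$ of $V$ over $k((x^{-1}))$. Let $g\in GL_p(k[[x^{-1}]])$ send $z^i$ to $v_i$ for $0\le i<p$. It preserves every $L^j$ and maps $k[z]$ onto $W$. As an endomorphism of $V$,
$$A=\frac{z\Lambda'+J}{px}+g'g^{-1},\qquad g'=\partial_xg,$$
with $J$ as in §6. The trace of $z^j(z\Lambda'+J)$ is a polynomial in $x$ without constant term. Hence
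$$\omega(\partial_{t_j})=[x^{-1}]\operatorname{tr}(z^jg'g^{-1}).$$

Let $\Pi$ be the projection onto $k[z]$ along $L$. The operator $z^j(g\Pi g^{-1}-\Pi)$ kills $L$ and has image in $L^j$. Its trace on $L^j/L$ is $\sum_{i+m=j}a_{im}$.

Conjugating by $g$ turns this operator into $F[g,\Pi]$, where $F=g^{-1}z^j$. Expand $F=\sum F_mx^m$ and $g=\sum_{m\le0}g_mx^m$. On each scalar component, $x^{-m}[x^m,\Pi]$ is a projection of rank $-m$. So the trace is
$$-\sum_mm\operatorname{tr}(F_{-m}g_m)=-[x^{-1}]\operatorname{tr}(Fg')=-\omega(\partial_{t_j}).$$
With (22), this gives $\omega=d\log\tau$.

**Step 2: the transform is a $(q,p)$ solution.** By §4, the transformed end has $\hat\Theta=O(w^{-1})$. Multiplying the generator by a suitable series $1+O(w^{-1})$ makes $\hat\Theta=0$. All coefficients in these changes are polynomials in the $t_j$ and $\kappa^{\pm1}$. We thus obtain a holomorphic family in the big cell of $\mathbb C((w^{-1}))$ that satisfies the $(q,p)$ string equation.

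By Lemma 5, the Jacobian matrix of $t\mapsto\hat t$ is triangular with diagonal entries $\kappa^{-j}$. So the $\hat t_j$ are local coordinates.

For a vector field $\delta$, let $\delta_z$ and $\delta_w$ act on $V$ by differentiating coefficients in the two presentations. By (5), both
$$\nabla=\delta_z+(\delta\Lambda)(z)\qquad\text{and}\qquad\hat\nabla=\delta_w+(\delta\hat\Lambda)(w)$$
commute with $x$ and $y$. Their difference is $k$-linear and continuous, so it is an endomorphism of the formal connection $V$. This connection is irreducible, because $r=1$ and $\Lambda$ is reduced (Levelt–Turrittin; see [L1, §3]). Hence $\nabla-\hat\nabla$ is a scalar.

Since $\nabla$ preserves $W$, so does $\hat\nabla$. Taking $\delta=\partial_{\hat t_j}$ gives the KP flows in the times $\hat t$.

**Step 3.** Step 1 now applies to both sides. Theorem 2(c), with $\theta=0$ and $d\log\kappa=q^{-1}d\log t_n$, gives (1) at generic $t$. By continuity it holds for all $t$. ∎

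**Example.** Take $(p,q)=(2,3)$ and $t_2=t_4=0$. At $t_5=2/5$ and $\kappa=1$,
$$\hat\Lambda=-\tfrac35w^5+t_3w^3+\big(t_1-\tfrac34t_3^2\big)w,\qquad
\varphi(\Lambda,0)=-\tfrac14t_1^2t_3+\tfrac14t_1t_3^3-\tfrac3{40}t_3^5 .$$
The function $\varphi$ is invariant under $t_j\mapsto c^jt_j$. Restoring $t_5$, formula (1) becomes
$$\log\frac{\tau^{(2,3)}}{\tau^{(3,2)}}=-\frac{t_1^2t_3}{10\,t_5}+\frac{t_1t_3^3}{25\,t_5^2}-\frac{3\,t_3^5}{625\,t_5^3}-\frac5{72}\log t_5+\mathrm{const}.$$
This agrees with the formula of [FKN] quoted in [L1, §2.1]. The logarithmic terms there are $-\frac1{40}\log t_5+\frac1{15}\log\hat t_5$, and $\hat t_5$ is proportional to $t_5^{-2/3}$.

### Proof of Corollary 4

In the setting of [JMU], the system $(\partial_x+A)\Psi=0$ has at each pole a formal solution $\Psi=Ge^{T}$. Here $G$ is invertible over $\mathcal O_c$, and $T$ is diagonal, equal to a polar part plus a constant matrix times $\log\xi$. Along an isomonodromic family the exponents are constant, and the form
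$$\omega_{\rm JMU}(\delta)=-\sum_c\operatorname{Res}_c\operatorname{tr}\big(G^{-1}G'\;\delta T|_x\big)\,dx$$
is closed. It equals $d\log\tau_{\rm JMU}$ by definition [JMU, §5].

The matrix $G$ provides a decomposition (6), with ends of multiplicity one and $p=\pm1$. By Proposition 1, the system comes from a Kac–Schwarz point. We have
$$G^{-1}AG=-T'-G^{-1}G',\qquad \delta T|_x=-G^{-1}R_cG-(\delta c)\,T'.$$
The form $\operatorname{tr}(G^{-1}R_cG\,T')\,dx$ has no residue. At finite $c$, neither do $\operatorname{tr}(T'^2)\,dx$ and $\operatorname{tr}\big((G^{-1}G')^2\big)dx$. Substituting in (7) gives $\omega=\omega_{\rm JMU}$.

The deformation equations provide compatible operators $\delta+\Omega_\delta(x)$ that commute with $x$ and $y$. Each $\Omega_\delta$ is rational, with finite poles only at those of $A$. So these operators preserve the module $W$ constructed in Proposition 1. They extend to $k(y)\otimes_{k[y]}W$, where they give zero-curvature equations for $\hat A$.

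Finally, Theorem 2(c) gives $\hat\omega=d\log\tau_{\rm JMU}-d\Phi$. ∎

In Harnad's case, $A$ is bounded at infinity and has only simple finite poles. There are then no wild ends, and $\Phi=0$.
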